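\documentclass[12pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dD}{d^{D}}
\newcommand{\Norm}[1]{\left\lVert #1 \right\rVert}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{{\rm i}}

\title{Edge deletion and noncommutative distance: a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Swartz recently proved that deleting an edge of a weighted graph can lower the noncommutative (Connes) distance between two vertices, and that the largest possible ratio of the old distance to the new one is $2/\sqrt3$. We give a short, self-contained proof. The upper bound follows from one identity, which expresses the commutator after deletion as the sum of two copies of the original commutator, each multiplied by diagonal unitaries and divided by $\sqrt3$. Sharpness needs one test matrix and one test vector.

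Similar arguments recover Swartz's theorems on cycles and on distant deletions. They also give the best constant for each $n$-cycle: it is $\sec(\pi/(2n-2))$ if $4$ divides $n$, and $1$ otherwise.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{Dirac operator} on a finite simple graph $G$ with vertex set $V=\{1,\dots,n\}$ is a real symmetric matrix $D=(d_{jk})$ with nonnegative entries such that $d_{jk}=0$ whenever $j$ and $k$ are distinct and nonadjacent. The edge $\{j,k\}$ has \textit{weight} $w_{jk}=1/d_{jk}$. A diagonal matrix $A=\diag(a_1,\dots,a_n)$ is \textit{admissible} for $D$ if the operator norm of $[A,D]$ is at most $1$, and the \textit{noncommutative distance} of Connes \cite{Con94} is
\[
 \dD(x,y)=\sup\{\,|a_x-a_y| : A \text{ is admissible for } D\,\}\in[0,\infty].
\]
Given an edge $e$, we write $D'$ for the result of setting the two entries of $D$ on $e$ equal to zero.

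Removing a vertex never lowers $\dD$ \cite[Proposition 4]{IKM01}. Whether the same holds for an edge was left open by Besnard \cite[Section 3.1]{Bes21} and by Clare, Li, Poon, and Swartz \cite{CLPS25}. Swartz \cite{Swa26} answered the question in the negative with the following example. (On an $n$-cycle we always delete the edge $\{1,n\}$; in \cite{Swa26} this edge is labeled $\{1,2\}$.)

\begin{theorem}[{\cite[Theorem 1.1]{Swa26}}]
\label{thm:example}
Let $0<\ep<2/5$, give the $4$-cycle $1-2-3-4-1$ the weights $w_{12}=w_{23}=w_{34}=1$ and $w_{14}=1/\ep$, and let $e=\{1,4\}$. Then
\[
 \dD(1,4)\ge\frac{2}{\sqrt{5\ep^2-2\ep+1}}>2=d^{D'}(1,4).
\]
For $\ep=1/5$, the lower bound equals $\sqrt5$.
\end{theorem}

He went on to find the worst case over all graphs. This is the main theorem that we reprove.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{Swa26}}]
\label{thm:main}
For every finite graph, every Dirac operator $D$ on it, every edge $e$, and all vertices $x$ and $y$,
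\[
 \dD(x,y)\le\frac{2}{\sqrt3}\,d^{D'}(x,y).
\]
The constant is attained: on the $4$-cycle with $w_{12}=w_{34}=1/\sqrt2$, $w_{23}=1$, $w_{14}=3$, and $e=\{1,4\}$, we have $\dD(1,4)=\sqrt3$ and $d^{D'}(1,4)=3/2$.
\end{theorem}

The proof of the inequality in \cite[Section 5]{Swa26} compresses $[A,D]$ to a four-dimensional subspace, uses the Pfaffian to write the norm of a $4\times4$ skew-symmetric matrix as a sum of two lengths in $\R^3$, and finishes with a scalar inequality. The equality case rests on closed formulas for distances on paths and $4$-cycles, the latter a corrected form of \cite[Theorem 9]{IKM01}. We need none of these steps. The inequality comes instead from the identity
\[
 \sqrt3\,[A,D']=U[A,D]U+U^*[A,D]U^*,
\]
where $U$ is a diagonal unitary that depends only on $e$. The equality case comes from evaluating one matrix and one vector.

The identity also explains the constant. A commutator $[A,D]$ has zero diagonal, so deleting an edge erases an entire principal $2\times2$ block. This operation is Schur multiplication by the block pattern $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$, whose multiplier norm is known to be $2/\sqrt3$; see Livshits \cite{Liv95} and Levene \cite[Propositions 3.1(6) and 5.1(2)]{Lev14}. Extracting part of a matrix by averaging with diagonal unitaries is likewise a classical device; see Bennett \cite[Theorem 8.1]{Ben77} and Bhatia \cite{Bha00}. Our contribution is to apply these ideas to edge deletion. We verify the identity directly and do not rely on the results just cited.

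Other choices of phases handle cycles. Swartz used Pfaffian expansions and a perturbation argument to show that edge deletion can lower a distance on the $n$-cycle if and only if $4\mid n$ \cite[Theorem 1.4]{Swa26}. The next theorem contains that statement. To our knowledge, the exact constant is new for $n=8,12,16,\dots$.

\begin{theorem}
\label{thm:cycles}
For $n\ge3$, put $c_n=\sec\bigl(\pi/(2n-2)\bigr)$ if $4\mid n$, and $c_n=1$ otherwise. For every Dirac operator $D$ on the $n$-cycle, every edge $e$, and all vertices $x$ and $y$,
\[
 \dD(x,y)\le c_n\,d^{D'}(x,y).
\]
If $4\mid n$, there are weights for which the endpoints $x,y$ of $e$ satisfy $d^{D'}(x,y)=(n-1)/2$ and $\dD(x,y)=c_n(n-1)/2$.
\end{theorem}

Test vectors also shorten the proof of the last theorem in the introduction of \cite{Swa26}. Below, \textit{graph distance} counts the edges of a shortest path, and \textit{weighted distance} is the least total weight of a path.

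\begin{theorem}[{\cite[Theorem 1.5 and Section 7]{Swa26}}]
\label{thm:far}
Let $N\ge2$ be an integer, and let $\rho,\eta>0$.
\begin{itemize}
 \item[(i)] Some weighted graph has an edge $e$ and vertices $x,y$, each at graph distance $N$ and weighted distance $\rho$ from $e$, such that $d^{D'}(x,y)\le 11/5<\sqrt5\le\dD(x,y)$.
 \item[(ii)] Some graph with unit weights has a vertex $z$ and vertices $x,y$, each at distance $N$ from $z$, such that $\dD(x,y)<\eta$, whereas the noncommutative distance from $x$ to $y$ is $1$ once $z$ is deleted.
\end{itemize}
\end{theorem}

Section \ref{sect:prelim} fixes notation and proves an estimate for paths. Theorem \ref{thm:example} is proved in Section \ref{sect:example} and Theorem \ref{thm:main} in Section \ref{sect:sharp}; a reader interested only in the main theorem can stop there. Sections \ref{sect:cycles} and \ref{sect:far} contain the proofs of Theorems \ref{thm:cycles} and \ref{thm:far}.

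\section{Preliminaries}
\label{sect:prelim}

Throughout, $M=(m_{jk})=[A,D]$ and $M'=[A,D']$. Thus
\[
 m_{jk}=(a_j-a_k)d_{jk},\qquad m_{kj}=-m_{jk},\qquad m_{jj}=0.
\]
In computing $\dD(x,y)$ we may take $A$ real with $a_x\ge a_y$. Indeed, we can multiply $A$ by a scalar of modulus one to make $a_x-a_y\ge0$ and then take its real part, which replaces $M$ by $(M+\overline M)/2$. We write $M_S$ for the principal submatrix on $S\subseteq V$, and recall that $\Norm{M_S}\le\Norm{M}$.

The following estimate replaces the exact formulas for paths used in \cite{Swa26}.

\begin{lemma}
\label{lem:path}
Let $h_1,\dots,h_n>0$, and let $D$ be the Dirac operator of the path $1-2-\cdots-n$ with weights $w_{j,j+1}=h_jh_{j+1}$. Then $\dD(1,n)\le\frac12\sum_{j=1}^n h_j^2$.
\end{lemma}

\begin{proof}
Let $A$ be admissible, and define $v\in\C^n$ by $v_j=\ii^jh_j$. Then
\[
 v^*Mv=2\ii\sum_{j=1}^{n-1}h_jh_{j+1}m_{j,j+1}=2\ii\sum_{j=1}^{n-1}(a_j-a_{j+1})=2\ii(a_1-a_n),
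\]
while $|v^*Mv|\le\Norm{v}^2=\sum_j h_j^2$.
\end{proof}

\section{The examples on the 4-cycle}
\label{sect:example}

One computation covers the $4$-cycles in both Theorem \ref{thm:example} and Theorem \ref{thm:main}. The test matrix is a rescaling of the one in \cite[Section 3]{Swa26}.

\begin{proposition}
\label{prop:four}
Let $s,\ep>0$, give the $4$-cycle the weights $w_{12}=w_{34}=s$, $w_{23}=1$, and $w_{14}=1/\ep$, and let $e=\{1,4\}$. Then
\[
 \dD(1,4)\ge\frac{2s}{\sqrt{4s^2\ep^2+(1-\ep)^2}}\qquad\text{and}\qquad d^{D'}(1,4)\le1+s^2.
\]
\end{proposition}

\begin{proof}
Take $A=\diag\bigl(1,\frac{1+\ep}2,\frac{1-\ep}2,0\bigr)$ and put $q=(1-\ep)/(2s)$. The rows of
\[
 M=\begin{pmatrix}0&q&0&\ep\\-q&0&\ep&0\\0&-\ep&0&q\\-\ep&0&-q&0\end{pmatrix}
\]
are pairwise orthogonal and have length $\sqrt{\ep^2+q^2}$. Hence $A/\sqrt{\ep^2+q^2}$ is admissible, which gives the first inequality. The second is Lemma \ref{lem:path} with $h=(s,1,1,s)$.
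\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Apply Proposition \ref{prop:four} with $s=1$, noting that $5\ep^2-2\ep+1<1$ for $0<\ep<2/5$. The bound $d^{D'}(1,4)\le2$ is attained by $A=\diag(2,1,1,0)$, for which $M'$ is the direct sum of two copies of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
\end{proof}

\section{The sharp bound for all graphs}
\label{sect:sharp}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U=\diag(u_1,\dots,u_n)$, where $u_j=\exp(\ii\pi/4)$ if $j$ is an endpoint of $e$ and $u_j=\exp(-\ii\pi/12)$ otherwise. The $(j,k)$ entry of $UMU+U^*MU^*$ is $2\re(u_ju_k)\,m_{jk}$, and
\[
 2\re(u_ju_k)=\begin{cases}
 2\cos(\pi/2)=0,&\text{if both $j$ and $k$ lie in $e$,}\\
 2\cos(\pi/6)=\sqrt3,&\text{if exactly one does,}\\
 2\cos(-\pi/6)=\sqrt3,&\text{if neither does.}
 \end{cases}
\]
Since $M$ has zero diagonal, it follows that
\begin{equation}
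\label{eq:identity}
 \sqrt3\,M'=UMU+U^*MU^*,
\end{equation}
and so $\sqrt3\Norm{M'}\le2\Norm{M}$. Thus $\frac{\sqrt3}2A$ is admissible for $D'$ whenever $A$ is admissible for $D$, which proves the inequality.

For the stated $4$-cycle, this inequality and Proposition \ref{prop:four}, with $s=1/\sqrt2$ and $\ep=1/3$, give
\[
 \sqrt3\le\dD(1,4)\le\frac2{\sqrt3}\,d^{D'}(1,4)\le\frac{2}{\sqrt3}\cdot\frac32=\sqrt3.
\]
Equality therefore holds throughout.
\end{proof}

\begin{remark}
The verification of \eqref{eq:identity} does not use that $e$ has two elements or that $D$ is real. Hence the same bound holds when all the edges inside an arbitrary set of vertices are deleted at once, and it holds for complex Hermitian $D$.
\end{remark}

\section{Edge deletion in cycles}
\label{sect:cycles}

In this section $G$ is the cycle $1-2-\cdots-n-1$, the deleted edge is $e=\{1,n\}$, and $A$ is real. Put
\[
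 \alpha=\frac{\pi}{2n-2},\qquad J=\diag\bigl((-1)^j\bigr),\qquad Q=\diag(\ii^j).
\]
As in \cite[Section 6.4]{Swa26}, we use $Q$ to pass to a symmetric matrix. For even $n$, the matrix $T=\ii QMQ^*$ has entries $t_{jk}=\ii^{1+j-k}m_{jk}$. It is therefore real, symmetric, and supported on the cycle, with
\begin{equation}
\label{eq:T}
 t_{j,j+1}=m_{j,j+1}\quad(1\le j<n),\qquad t_{1n}=-(-1)^{n/2}m_{1n},\qquad \Norm{T}=\Norm{M}.
\end{equation}

\subsection{The upper bound}

\begin{proposition}
\label{prop:upper}
For all vertices $x$ and $y$, we have $\dD(x,y)\le c_n\,d^{D'}(x,y)$.
\end{proposition}

\begin{proof}
Let $x<y$, and let $A$ be admissible for $D$ with $a_x\ge a_y$. We must show that $a_x-a_y\le c_n\,d^{D'}(x,y)$. This follows at once if $\Norm{M'}\le c_n$.

If $n$ is odd, conjugation by $J$ fixes the entries of $M$ on $e$ and negates all the others. Hence $M'=(M-JMJ)/2$, and $\Norm{M'}\le1$.

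If $4\mid n$, let $U=\diag(\exp(\ii j\alpha))$. The $(j,k)$ entry of $UMU^*+U^*MU$ is $2\cos((j-k)\alpha)\,m_{jk}$. The cosine vanishes on $e$ and equals $\cos\alpha$ on every other edge, so
\[
 (2\cos\alpha)M'=UMU^*+U^*MU,
\]
and $\Norm{M'}\le\sec\alpha$.

Now let $n\equiv2\pmod4$. If $a_1\ge a_2\ge\cdots\ge a_n$, then $T$ is entrywise nonnegative by \eqref{eq:T}. Erasing entries of a nonnegative matrix cannot increase its norm, so $\Norm{M'}=\Norm{\ii QM'Q^*}\le\Norm{T}\le1$. Otherwise, choose $j<n$ with $a_j<a_{j+1}$, and form $B=\diag(b_1,\dots,b_n)$ from $A$ by adding $a_{j+1}-a_j$ to the first $j$ diagonal entries. Then $b_j=b_{j+1}$, and
\[
 [B,D']=M_{\{1,\dots,j\}}\oplus M_{\{j+1,\dots,n\}},
\]
so $B$ is admissible for $D'$. Since $x<y$, we have $b_x-b_y\ge a_x-a_y$, as required.
\end{proof}

\subsection{Sharpness when $4\mid n$}

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
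By Proposition \ref{prop:upper}, only the last assertion remains. Let $4\mid n$, put $h_1=h_n=1/\sqrt2$ and $h_j=1$ for $1<j<n$, and choose
\[
 w_{j,j+1}=h_jh_{j+1}\quad(1\le j<n),\qquad w_{1n}=\frac{n-1}{2\sin\alpha},\qquad a_j=-\frac{j}{2\cos\alpha}.
\]
It is enough to show that $A$ is admissible, because Proposition \ref{prop:upper} and Lemma \ref{lem:path} then give
\[
 \frac{n-1}{2\cos\alpha}=a_1-a_n\le\dD(1,n)\le\frac{d^{D'}(1,n)}{\cos\alpha}\le\frac{n-1}{2\cos\alpha}.
\]

By \eqref{eq:T}, we have $t_{j,j+1}=1/(2h_jh_{j+1}\cos\alpha)$ and $t_{1n}=-\tan\alpha$. Since $JTJ=-T$, the spectrum of $T$ is symmetric about $0$, and it suffices to prove that $I-T$ is positive semidefinite. Put $H=\diag(h_1,\dots,h_n)$ and $K=(2\cos\alpha)H(I-T)H$. For $g\in\R^n$,
\begin{align*}
 (Kg)_1&=g_1\cos\alpha-g_2+g_n\sin\alpha,\\
 (Kg)_j&=2g_j\cos\alpha-g_{j-1}-g_{j+1}\qquad(1<j<n),\\
 (Kg)_n&=g_n\cos\alpha-g_{n-1}+g_1\sin\alpha.
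\end{align*}
As $(n-1)\alpha=\pi/2$, the kernel of $K$ contains the vectors $\bigl(\cos((j-1)\alpha)\bigr)_j$ and $\bigl(\sin((j-1)\alpha)\bigr)_j$. Their first and last coordinates are $(1,0)$ and $(0,1)$, respectively. Subtracting a combination of them from $g$ does not change $g^tKg$, so we may assume $g_1=g_n=0$. On the remaining coordinates $K$ restricts to $(2\cos\alpha)I-P$, where $P$ is the adjacency matrix of the path on $n-2$ vertices. The eigenvalues of $P$ are $2\cos(k\pi/(n-1))=2\cos(2k\alpha)$ for $1\le k\le n-2$, and all are less than $2\cos\alpha$. Hence $g^tKg\ge0$.
\end{proof}

\section{Deletions far from the two vertices}
\label{sect:far}

The graphs in this section are those of \cite[Section 7]{Swa26}, where they are analyzed through an exact reduction to a quotient graph. An upper bound suffices. For $N\ge2$, a \textit{thick path} from $u$ to $v$ with parameters $(N,k,W)$ consists of disjoint vertex sets $L_0=\{u\},L_1,\dots,L_{N-1},L_N=\{v\}$, with $|L_j|=k$ for $0<j<N$, in which consecutive sets are completely joined by edges of weight $W$.

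\begin{lemma}
\label{lem:thick}
If $G$ contains a thick path from $u$ to $v$ with parameters $(N,k,W)$, then $\dD(u,v)\le NW/\sqrt k$.
\end{lemma}

\begin{proof}
Let $A$ be admissible, let $\mu_j$ be the mean of its diagonal entries over $L_j$, and let $\chi_j$ be the indicator vector of $L_j$. Then
\[
 \frac{|L_j|\,|L_{j+1}|}{W}\,|\mu_j-\mu_{j+1}|=|\chi_j^tM\chi_{j+1}|\le\sqrt{|L_j|\,|L_{j+1}|}.
\]
Since $|L_j|\,|L_{j+1}|\ge k$, we get $|\mu_j-\mu_{j+1}|\le W/\sqrt k$. Now sum over $0\le j<N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:far}]
For (i), take the $4$-cycle of Theorem \ref{thm:example} with $\ep=1/5$, and an integer $k\ge100\rho^2$. Join $1$ to a new vertex $x$, and $4$ to a new vertex $y$, by disjoint thick paths with parameters $(N,k,\rho/N)$ and new interior vertices. Both $x$ and $y$ are at the required distances from $e=\{1,4\}$. An admissible matrix for the $4$-cycle remains admissible when it is extended to be constant on each thick path, because every new entry of the commutator is zero. Hence $\dD(x,y)\ge\sqrt5$. Conversely, an admissible matrix for $D'$ restricts to an admissible matrix for the path $1-2-3-4$, so $|a_1-a_4|\le2$. Lemma \ref{lem:thick} then gives $d^{D'}(x,y)\le2+2\rho/\sqrt k\le11/5$.

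For (ii), take an integer $k>4N^2/\eta^2$. Join $z$ to $x$ and to $y$ by thick paths with parameters $(N,k,1)$ that share only $z$, and add the edge $\{x,y\}$ with weight $1$. Then $z$ is at distance $N$ from $x$ and $y$, and $\dD(x,y)\le2N/\sqrt k<\eta$ by Lemma \ref{lem:thick}. After $z$ is deleted, every admissible $A$ still satisfies $|a_x-a_y|=|m_{xy}|\le1$. The edge $\{x,y\}$ is now a bridge, and the indicator function of one of its two sides attains this bound.
\end{proof}

\section*{Declaration of Generative AI Use}

The proofs and text of this paper were produced by Claude, an AI model.

\end{document}
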